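\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}
\title{\bf THE MINIMAL VOLUME OF FOLIATIONS BY CURVES ON TORIC VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a foliation by curves on a normal projective $n$-fold $X$, with canonical divisor $K_{\F}$. One says that $\F$ is of general type if
\[
\vol(K_{\F}):=n!\cdot\limsup_{m\to\infty}m^{-n}\dim H^{0}(X,\mathcal O_X(mK_{\F}))
\]
is positive. Volumes of log canonical varieties of a fixed dimension satisfy the descending chain condition (\cite{hmx}). Hacon--Langer (\cite[Question 0.4]{hl}) and Cascini (\cite[\S 3]{c}) asked whether the same holds for foliations. This leads to the following problem.
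\vspace{4mm}\\
{\bf Problem.} Do the volumes of $n$-dimensional log canonical foliations by curves of general type have a positive minimum? If so, what is it?
\vspace{4mm}\\
For canonical foliations on surfaces, several sharp bounds are known. The minimum is $1/6$ if $K_{\F}$ has a nonzero section (\cite{ghl}). It is $1/15$ for fibrations of genus two (\cite{lt}) and, more generally, for hyperelliptic fibrations (\cite{lz}), and it is $3/20$ for fibrations of genus three (\cite{lw}). In higher dimension, the descending chain condition has been proved for algebraically integrable foliations with leaves of fixed volume (\cite{hjll}). The work closest to ours is that of Spicer--Tasin (\cite{st}), who treat this condition for foliations by curves on log homogeneous varieties.

We solve the Problem for toric varieties of every dimension, with the exact constant. The foliation is arbitrary: it need not be invariant under the torus or algebraically integrable.

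\begin{theorem}
Let $\F$ be a log canonical foliation by curves of general type on a projective toric variety $X$ of dimension $n\geq 2$. Then the ring $R(\F)=\bigoplus_{m\geq0}H^0(X,\mathcal O_X(mK_{\F}))$ has algebraically independent homogeneous elements $s_1,\dots,s_{n+1}$ with $\deg s_i\leq n+i$, and
\[
\vol(K_{\F})\geq \frac{1}{(n+1)(n+2)\cdots(2n+1)}=\frac{n!}{(2n+1)!}.
\]
If equality holds, $R(\F)$ is a polynomial ring on generators of degrees $n+1,\dots,2n+1$.
\end{theorem}

\begin{theorem}
Under the same assumptions, $|mK_{\F}|$ defines a birational map for every $m\geq 8(n+1)^2$.
\end{theorem}

Without a hypothesis on $X$ there is no bound as in Theorem 1.2, even for surfaces (\cite{lu}). The next theorem shows that the degree bounds and the volume bound in Theorem 1.1 are optimal, and that smaller volumes occur outside the toric class.

\begin{theorem}
\begin{enumerate}
\item For every $n\geq2$, the weighted projective space $\mathbb P(n+1,\dots,2n+1)$ carries a canonical foliation by curves with $K_{\F}=\mathcal O(1)$. Its volume is $n!/(2n+1)!$.
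\item For every even $n\geq2$, there is a canonical foliation by curves on a projective $n$-fold with $K_{\F}$ ample and
\[
\vol(K_{\F})=\frac{3\,(n+2)!}{(2n+3)!}<\frac{n!}{(2n+1)!}.
\]
\end{enumerate}
\end{theorem}

For $n=2$ the two volumes are $1/60$ and $1/70$. The smallest value for a canonical foliated surface that we know of in the literature is $1/15$. We do not settle the Problem for arbitrary $X$; there it remains open even for surfaces.

The hypothesis on singularities is needed. For odd $a$, the vector field $x_1\partial_0+x_2\partial_1$ defines a foliation on $\mathbb P(a,a+1,a+2)$ with $K_{\F}=\mathcal O(1)$, and its volume tends to $0$ as $a\to\infty$.

The idea of the proof is as follows. The polytope of $K_{\F}$ is obtained from the Newton polytope of a vector field by moving some supporting hyperplanes inward by one lattice step. This resembles the Fine interior, which describes the pluricanonical forms of a hypersurface in a torus (\cite[Appendix to \S4]{r}). The special feature of rank one is that {\bf no vertex is cut off twice}. This lets us write down lattice points of small degree by following paths in a directed graph.

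Section 2 describes the polytope of $K_{\F}$. Section 3 contains the combinatorial part, from which Theorems 1.1 and 1.2 are deduced in Section 4. The examples are constructed in Section 5, using a criterion for canonical singularities proved in the Appendix.

We work over $\mathbb C$, and toric varieties are normal.

\section{Newton polytopes and singularities of foliations}

A foliation by curves on a normal variety $X$ is a saturated subsheaf $T_{\F}\subset T_X$ of rank one, and $K_{\F}$ is defined by $T_{\F}\simeq\mathcal O_X(-K_{\F})$. For a prime divisor $E$ on a normal birational model of $X$, we set $\varepsilon(E)=0$ if $E$ is invariant under the induced foliation, and $\varepsilon(E)=1$ otherwise.

\begin{definition}
Suppose that $K_{\F}$ is $\mathbb Q$-Cartier. For a birational morphism $\pi:Y\to X$ from a normal variety, write
\[
K_{\F_Y}=\pi^*K_{\F}+\sum_E a(E)E,
\]
where $E$ runs over the exceptional divisors. We call $\F$ {\bf canonical} (resp. {\bf log canonical}) if $a(E)\geq0$ (resp. $a(E)\geq-\varepsilon(E)$) for all $\pi$ and $E$.
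\end{definition}

Let $X$ be a projective toric $n$-fold with character lattice $M$. We use \cite{f} for standard facts on toric varieties. For $c\in M^{\vee}\otimes\mathbb C$, let $\partial_c$ be the vector field with $\partial_c\chi^m=\langle m,c\rangle\chi^m$. Since $\mathbb C[M]$ is factorial, $T_{\F}$ is generated on the torus by one vector field
\[
\xi=\sum_{m\in A}\chi^m\,\partial_{c_m}\qquad(A\subset M\text{ finite},\ c_m\neq0).
\]
Let $\Delta$ be the convex hull of $A$. A primitive vector $\nu\in M^\vee$ determines a toric divisor $D_\nu$ over $X$. We set
\[
h(\nu)=\min_{m\in A}\langle m,\nu\rangle,\qquad A_\nu=\{m\in A\mid\langle m,\nu\rangle=h(\nu)\},\qquad \varepsilon(\nu)=\varepsilon(D_\nu).
\]

\begin{lemma}
We have $\varepsilon(\nu)=1$ if and only if $c_m\in\mathbb C\nu$ for all $m\in A_\nu$. As a rational section of the tangent sheaf of the foliation, $\xi$ has order $h(\nu)+\varepsilon(\nu)$ along $D_\nu$.
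\end{lemma}
{\bf Proof.} Choose monomial coordinates $t,y_2,\dots,y_n$ with $D_\nu=\{t=0\}$ and $\partial_\nu=t\partial_t$. Then
\[
t^{-h(\nu)}\xi=f_1\,t\partial_t+\sum_{i\geq2}f_i\,y_i\partial_{y_i},
\]
where the $f_i$ are regular along $D_\nu$ and do not all vanish on it. The functions $f_2,\dots,f_n$ all vanish on $D_\nu$ exactly when $c_m\in\mathbb C\nu$ for all $m\in A_\nu$. In that case $t^{-h(\nu)-1}\xi$ is regular and transverse to $D_\nu$ at its generic point. Otherwise $t^{-h(\nu)}\xi$ is tangent to $D_\nu$ and does not vanish on it. {\bf Q.E.D.}
\vspace{3mm}

Let $\Sigma_1$ be the set of primitive generators of the rays of the fan of $X$. By Lemma 2.1,
\begin{equation}
K_{\F}=-\sum_{\nu\in\Sigma_1}\bigl(h(\nu)+\varepsilon(\nu)\bigr)D_\nu ,
\end{equation}
and the same formula holds on every toric model. Hence $H^0(X,\mathcal O_X(kK_{\F}))$ has the basis $\{\chi^m\mid m\in kP\cap M\}$, where
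\[
P=\{x\in M_{\mathbb R}\mid\langle x,\nu\rangle\geq h(\nu)+\varepsilon(\nu)\text{ for all }\nu\in\Sigma_1\}.
\]
In particular $\vol(K_{\F})=n!\operatorname{Vol}(P)$. We set $\mathcal E=\{\nu\in\Sigma_1\mid\varepsilon(\nu)=1\}$.

\begin{proposition}
Suppose that $\F$ is log canonical and of general type. Then
\[
P=\{x\in\Delta\mid\langle x,\nu\rangle\geq h(\nu)+1\text{ for all }\nu\in\mathcal E\},
\]
and the sets $A_\nu$ $(\nu\in\mathcal E)$ are pairwise disjoint.
\end{proposition}
{\bf Proof.} For the first assertion it suffices to show that $P\subset\Delta$. Let $\nu$ be any primitive vector, and let $\pi:Y\to X$ be a toric modification on which $D_\nu$ appears. By (1) on $Y$, the coefficient of $D_\nu$ in $\pi^*K_{\F}$ is
\[
-h(\nu)-\varepsilon(\nu)-a(D_\nu)\leq-h(\nu),
\]
where $a(D_\nu)=0$ if $D_\nu$ is not exceptional. Let $x\in P$ be a rational point. For sufficiently divisible $k$, the divisor $\operatorname{div}(\chi^{kx})+kK_{\F}$ is effective and Cartier. Its pullback is effective, so $\langle x,\nu\rangle\geq h(\nu)$. As $\nu$ is arbitrary, $x\in\Delta$. Thus $P\subset\Delta$.

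Since $\operatorname{Vol}(P)>0$, it follows that $\dim\Delta=n$. Suppose that $m\in A_\nu\cap A_{\nu'}$ for distinct $\nu,\nu'\in\mathcal E$. By Lemma 2.1, $c_m$ is proportional to both $\nu$ and $\nu'$, so $\nu'=-\nu$. Then $\nu$ attains both its minimum and its maximum on $\Delta$ at $m$. This contradicts $\dim\Delta=n$. {\bf Q.E.D.}

\section{Construction of lattice points of small degree}

Let $V$ be a finite set and let $(e_j)_{j\in V}$ be the standard basis of $\mathbb R^V$. We call $|u|=\sum_j u_j$ the degree of $u\in\mathbb R^V$. For $S\subset V$ we regard $\mathbb R^S$ as a subspace of $\mathbb R^V$.

\begin{definition}
An {\bf admissible system} on $V$ is a family of linear forms
\[
\ell_\alpha(u)=\sum_{j\in V}b_{\alpha j}u_j-\sum_{j\in F_\alpha}u_j
\]
such that
\begin{enumerate}
\item the $F_\alpha$ are nonempty, pairwise disjoint subsets of $V$;
\item the $b_{\alpha j}$ are nonnegative integers, and $b_{\alpha j}=0$ for $j\in F_\alpha$;
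\item there is a vector with positive coordinates on which every $\ell_\alpha$ is positive.
\end{enumerate}
Its cone is $C=\{u\in\mathbb R_{\geq0}^V\mid\ell_\alpha(u)\geq0\text{ for all }\alpha\}$. A subset $S\subset V$ with $s$ elements is {\bf good} if there are linearly independent $w_1,\dots,w_s\in C\cap\mathbb Z^S$ with $|w_i|\leq s+i-1$.
\end{definition}

The aim of this section is to show that $V$ itself is good.

\subsection{Construction of a good subset}

\begin{lemma}
Suppose that $V$ is nonempty and is the union of the $F_\alpha$. Then $V$ has a nonempty good subset.
\end{lemma}
{\bf Proof.} Draw an arrow $\alpha\to\beta$ whenever $b_{\alpha j}>0$ for some $j\in F_\beta$. Let $\mathcal K$ be a minimal nonempty set of vertices of this graph that no arrow leaves. By minimality, every vertex of $\mathcal K$ can be reached from every other one.

The form $\sum_{\alpha\in\mathcal K}\ell_\alpha$ involves only the $u_j$ with $j\in\bigcup_{\alpha\in\mathcal K}F_\alpha$, and the coefficient of such a $u_j$ is $\sum_{\alpha\in\mathcal K}b_{\alpha j}-1$. By condition 3, some coefficient is positive. Hence there are $\alpha_0\in\mathcal K$ and $p_0\in F_{\alpha_0}$ with
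\[
\sum_{\alpha\in\mathcal K}b_{\alpha p_0}\geq2 .
\]
Choose $\beta,\gamma\in\mathcal K$ such that either $\beta\neq\gamma$ and $b_{\beta p_0},b_{\gamma p_0}\geq1$, or $\beta=\gamma$ and $b_{\beta p_0}\geq2$. Both differ from $\alpha_0$ by condition 2.

Take a spanning tree of $\mathcal K$ directed away from $\alpha_0$. Its paths from $\alpha_0$ to $\beta$ and to $\gamma$ have the form
\[
\alpha_0\to\cdots\to\alpha_k\to\beta_1\to\cdots\to\beta_a,\qquad
\alpha_0\to\cdots\to\alpha_k\to\gamma_1\to\cdots\to\gamma_{a'},
\]
where $k,a,a'\geq0$ and the two paths share only $\alpha_0,\dots,\alpha_k$. For each of these vertices other than $\alpha_0$, choose an element of its set $F$ that has a positive coefficient in the form of the preceding vertex. Call these elements $p_t\in F_{\alpha_t}$, $q_t\in F_{\beta_t}$ and $r_t\in F_{\gamma_t}$. We set
\[
S=\{p_0,\dots,p_k,\ q_1,\dots,q_a,\ r_1,\dots,r_{a'}\},\qquad s=1+k+a+a',
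\]
and we put $q_{a+1}=r_{a'+1}=p_0$.

Each $F_\alpha$ meets $S$ in at most one element. Hence a vector $u\in\mathbb R^S_{\geq0}$ lies in $C$ as soon as
\begin{gather*}
u_{p_0}\leq\cdots\leq u_{p_k}\leq u_{q_1}+u_{r_1},\\
u_{q_1}\leq\cdots\leq u_{q_{a+1}},\qquad u_{r_1}\leq\cdots\leq u_{r_{a'+1}}.
\end{gather*}
Here $q_1=r_1$ only if $a=a'=0$, and in that case $b_{\alpha_kp_0}\geq2$.

Put $w=\sum_{j\in S}e_j$. The following $s$ vectors satisfy these inequalities:
\begin{align*}
&w,\\
&w+e_{p_t}+\cdots+e_{p_k}&&(1\leq t\leq k),\\
&w-e_{q_1}-\cdots-e_{q_t}&&(1\leq t\leq a),\\
&w-e_{r_1}-\cdots-e_{r_t}&&(1\leq t\leq a').
\end{align*}
Their differences span $\mathbb R^{S\setminus\{p_0\}}$, and $w_{p_0}=1$, so they are linearly independent. Those in the second line have degrees $s+1,\dots,s+k$, and the others have degree at most $s$. Ordering them by degree, we see that $S$ is good. {\bf Q.E.D.}

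\subsection{Enlargement of good subsets}

\begin{proposition}
For every admissible system on $V$, the set $V$ is good.
\end{proposition}
{\bf Proof.} The empty set is good. Let $S$ be a maximal good subset, with vectors $w_1,\dots,w_s$. Suppose that $V'=V\setminus S$ is nonempty, and let $j\in V'$.

If $j$ lies in no $F_\alpha$, then $e_j\in C$. The vectors $w_1,\dots,w_s,e_j$ show that $S\cup\{j\}$ is good, a contradiction. So $j\in F_\alpha$ for a unique $\alpha$.

Suppose that $\ell_\alpha$ does not vanish identically on $\mathbb R^S$. The $w_i$ span $\mathbb R^S$ and the $\ell_\alpha(w_i)$ are nonnegative integers, so $\ell_\alpha(w_i)\geq1$ for some $i$. Now $\ell_\alpha(e_j)=-1$, and every other form is nonnegative on $e_j$. Hence $w_i+e_j\in C$. This vector has degree at most $2s$, so $S\cup\{j\}$ is again good, a contradiction.

Therefore $V'$ is a union of sets $F_\alpha$ whose forms involve only the variables in $V'$. These forms make up an admissible system on $V'$; condition 3 follows by projection. Every other form has $F_\alpha\subset S$ and so is nonnegative on $\mathbb R^{V'}_{\geq0}$. Thus the cone of the new system is contained in $C$.

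By Lemma 3.1 there is a nonempty good subset $S'\subset V'$, with vectors $w'_1,\dots,w'_{s'}$. The list $w_1,\dots,w_s,w'_1,\dots,w'_{s'}$ shows that $S\cup S'$ is good. This contradicts the maximality of $S$. {\bf Q.E.D.}

\section{Proof of Theorems 1.1 and 1.2}

We keep the notation of Section 2 and put $N=n+1$.

\subsection{Reduction to a simplex}

The polytope $\Delta$ is covered by the $n$-simplices with vertices in $A$. Choose one of them, say $\sigma$ with vertices $m_1,\dots,m_N$, such that $P\cap\sigma$ has positive volume. The vectors $e_j=(m_j,1)$ form a basis of $M_{\mathbb R}\oplus\mathbb R$. The degree $|u|$ with respect to this basis is the last coordinate of $u$.

For $\nu\in\mathcal E$, consider the linear form
\[
\ell_\nu(x,k)=\langle x,\nu\rangle-k\,(h(\nu)+1).
\]
The value $\ell_\nu(e_j)$ is an integer $\geq-1$, and it equals $-1$ exactly when $m_j\in A_\nu$. We discard the forms that are nonnegative on all the $e_j$. By Proposition 2.1, the remaining forms satisfy conditions 1 and 2 of Definition 3.1, and their cone $C$ is the cone over $(P\cap\sigma)\times\{1\}$. An interior point of $C$ verifies condition 3.

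By Proposition 3.1 there are linearly independent vectors
\begin{equation}
w_1,\dots,w_N\in C\cap(M\oplus\mathbb Z),\qquad d_i:=|w_i|\leq n+i .
\end{equation}

\subsection{Estimate of the volume}

The ring $R(\F)$ is the semigroup algebra of the lattice points in the cone over $P\times\{1\}$. Hence the $w_i$ define algebraically independent elements $s_i\in R(\F)$ of degree $d_i$.

The polytope $P\times\{1\}$ contains the simplex with vertices $w_i/d_i$. Computing the determinant in a basis of $M\oplus\mathbb Z$, we obtain
\[
\vol(K_{\F})=n!\operatorname{Vol}(P)\geq\frac{|\det(w_1,\dots,w_N)|}{d_1\cdots d_N}\geq\frac1{(n+1)\cdots(2n+1)} .
\]
If equality holds throughout, then $P\times\{1\}$ is this simplex, the $w_i$ form a basis of $M\oplus\mathbb Z$, and $d_i=n+i$. In that case $R(\F)=\mathbb C[s_1,\dots,s_N]$. Theorem 1.1 is proved.

\subsection{Birationality}

Let $m\geq8N^2$. It suffices to show that the differences of the lattice points of $C$ of degree $m$ generate $M\oplus0$.

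For each $j$ we define a lattice point $g_j\in C$. If $e_j\in C$, we put $g_j=0$. Otherwise exactly one form $\ell_\nu$ is negative on $e_j$, and we let $g_j$ be one of the $w_i$ with $\ell_\nu(w_i)\geq1$. In both cases
\[
|g_j|\leq2N-1,\qquad g_j+te_j\in C\quad(0\leq t\leq1).
\]
Put $g=\sum_jg_j$ and $\Pi=\sum_j[0,1]e_j$. Then $g+\Pi\subset C$.

The lattice points of $\Pi$ generate $M\oplus\mathbb Z$. Hence $M\oplus0$ is generated by the vectors $f-|f|e_1$, where $f$ is a lattice point of $\Pi$. Fix such an $f$, so that $0\leq|f|\leq N$, and put $d=|g_1|$. Then
\[
r:=m-|g|-(d+1)|f|\ \geq\ 8N^2-2N^2-2N^2\ \geq\ d(d-1).
\]
Therefore $r=ad+b(d+1)$ with integers $a,b\geq0$. Put $z=g+ag_1+b(g_1+e_1)$. The lattice points
\[
z+f+|f|g_1\qquad\text{and}\qquad z+|f|(g_1+e_1)
\]
both lie in $C$ and have degree $m$. Their difference is $f-|f|e_1$. Theorem 1.2 is proved.

\section{Foliations of small volume}

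In this section we prove Theorem 1.3. Let $N\geq3$, and give the coordinate $x_i$ of $\mathbb C^N$ the weight $N+i$ $(0\leq i\leq N-1)$. Let $\theta=\sum_i(N+i)x_i\partial_i$ be the Euler field. The equation $y^{(N)}=y^2$ corresponds to the vector field
\[
\xi=x_1\partial_0+x_2\partial_1+\cdots+x_{N-1}\partial_{N-2}+x_0^2\,\partial_{N-1},
\]
which is homogeneous of degree $1$. It is a weighted variant of the cyclic vector fields of Jouanolou (\cite{j}).

\subsection{Construction of the foliations}

For even $N$, put
\[
H=\frac12\sum_{i=1}^{N-1}(-1)^{i-1}x_ix_{N-i}-\frac13x_0^3 .
\]
This polynomial is homogeneous of degree $3N$, and its only critical point is the origin. Moreover
\[
\xi H=\sum_{i=1}^{N-2}(-1)^{i-1}x_{i+1}x_{N-i}+x_0^2x_1-x_0^2x_1=0,
\]
because the terms with indices $i$ and $N-1-i$ cancel. We treat two cases together.
\vspace{2mm}\\
{\bf Case 1:} $N=n+1$ and $Y=\mathbb C^N\setminus\{0\}$.\\
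{\bf Case 2:} $N=n+2$ is even and $Y=\{H=0\}\setminus\{0\}$.
\vspace{2mm}\\
In both cases $Y$ is smooth and $\xi$ is tangent to it. So $\xi$ induces a foliation $\F$ on the projective $n$-fold $X=Y/\mathbb C^*$.

The action of $\mathbb C^*$ on $Y$ is free in codimension one. In Case 1, this holds because any $N-1$ of the weights have greatest common divisor $1$. In Case 2, a prime divides at most $N/2$ of the weights, so the locus of nontrivial stabilizers has dimension at most $N/2-1$ in $X$. This is at most $n-2$ if $N\geq6$. If $N=4$, the locus is finite, since $X$ does not contain the line $x_1=x_3=0$.

Next we solve $\xi=\lambda\theta$ on $\mathbb C^N\setminus\{0\}$. The field $\xi$ has no zeros there, so $\lambda\neq0$, and the action of $\mathbb C^*$ lets us take $\lambda=1$. The equations become
\[
x_{i+1}=(N+i)x_i\quad(0\leq i\leq N-2),\qquad x_0^2=(2N-1)x_{N-1}.
\]
They have a unique nonzero solution $p$, and its first coordinate is
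\[
c:=N(N+1)\cdots(2N-1).
\]
In Case 2 the point $p$ lies on $Y$, since $3N\,H(p)=\theta H(p)=\xi H(p)=0$.

Thus $\xi$ generates $T_{\F}$ outside a set of codimension at least two, and $K_{\F}=\mathcal O_X(1)$. The closure of $Y$ in $\mathbb C^N$ is normal, so $R(\F)$ is its coordinate ring. Hence
\[
\vol(K_{\F})=\frac1c=\frac{n!}{(2n+1)!}\ \text{ in Case 1},\qquad
\vol(K_{\F})=\frac{3N}{c}=\frac{3\,(n+2)!}{(2n+3)!}\ \text{ in Case 2}.
\]
For the same $n$, the ratio of the second number to the first is $(3n+6)/(4n+6)<1$.

\subsection{Completion of the proof of Theorem 1.3}

It remains to show that $\F$ is canonical. The slices $U=Y\cap\{x_i=\mathrm{const}\neq0\}$ are smooth. The maps $U\to X$ are finite onto open subsets which cover $X$, and they are \'etale in codimension one. On $U$ the foliation is generated by the projection of $\xi$ along $\theta$. This field vanishes only on the orbit of $p$.

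Up to a nonzero scalar, its linear part there is the endomorphism of $T_pY/\mathbb C\theta$ induced by the Jacobian matrix $J$ of $\xi-\theta$ at $p$. We have
\[
\det(\mu-J)=\prod_{i=0}^{N-1}(\mu+N+i)-2c .
\]
The direction of $\theta$ has eigenvalue $1$, since $[\theta,\xi]=\xi$. In Case 2 the normal direction of $Y$ has eigenvalue $-3N$, since $(\xi-\theta)H=-3NH$. Both are real. Hence every nonreal root is an eigenvalue on $T_pY/\mathbb C\theta$.

On the interval $[-2N+1,-N]$, the product has absolute value at most $(N-1)!<2c$. On each of the two complementary half-lines its derivative does not vanish. So the polynomial has at most two real roots, counted with multiplicity. Since $N\geq3$, it has a pair of nonreal roots $\mu,\bar\mu$, and $\mu/\bar\mu$ is not a positive rational number. By Lemmas 6.1 and 6.2 below, $\F$ is canonical. Theorem 1.3 is proved.

\section{Appendix}

The two lemmas below are known to experts; compare \cite{mp}. We give proofs in the form used above.

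\subsection{A criterion for canonical singularities}

\begin{lemma}
Let $\delta$ be a vector field with isolated zeros on a smooth variety $U$ of dimension $n\geq2$. Suppose that at each zero the linear part has two nonzero eigenvalues whose ratio is not a positive rational number. Then every exceptional divisor $E$ over $U$ is invariant, and $a(E)\geq0$.
\end{lemma}
{\bf Proof.} Put $v=\operatorname{ord}_E$, and let $t$ be a local equation of $E$ at a general point. Write $\delta=t^k\delta'$, where $\delta'$ generates the induced foliation. Then $a(E)=-k$. Let $Z$ be the center of $E$ on $U$.

Suppose first that $Z$ is not a zero of $\delta$. Near a general point of $Z$, take analytic coordinates with $\delta=\partial/\partial z_1$. The identity $1=t^k\delta'(z_1)$ gives $k\leq0$. Since $\dim Z\leq n-2$, some nonzero function $f(z_2,\dots,z_n)$ vanishes on $Z$ near this point. Then $v(f)>0$ and $\delta'f=0$, so $E$ is invariant.

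Suppose now that $Z$ is a zero of $\delta$, with maximal ideal $\mathfrak m$. Put $I_j=\{f\in\mathfrak m\mid v(f)\geq j\}$ for $j\geq1$. Assume that $k\geq1$. Then $\delta$ preserves each $I_j$. It acts on the finite-dimensional space $I_j/I_{j+1}\subset t^j\mathbb C(E)$ as multiplication by $j\lambda$, where $\lambda=(t^{k-1}\delta'(t))|_E$. One of these spaces is nonzero and so contains an eigenvector. Hence $\lambda$ is a constant.

By Izumi's inequality (\cite{i}), $v$ is bounded above by a constant multiple of the $\mathfrak m$-adic order. So $I_j\subset\mathfrak m^2$ for large $j$. It follows that all eigenvalues of $\delta$ on $\mathfrak m/\mathfrak m^2$ are positive integer multiples of $\lambda$, contrary to the hypothesis. Therefore $k\leq0$.

If $E$ were not invariant, we would have $v(\delta f)=v(f)+k-1<v(f)$ for every nonzero $f\in\mathfrak m$. Since $\delta\mathfrak m\subset\mathfrak m$, this is impossible when $v(f)$ is minimal. {\bf Q.E.D.}

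\subsection{Descent to quotients}

\begin{lemma}
Let $\rho:U\to X$ be a finite surjective morphism of normal varieties which is \'etale in codimension one. Let $\F$ be a foliation by curves on $X$ with $K_{\F}$ $\mathbb Q$-Cartier. Suppose that every exceptional divisor over $U$ is invariant under the induced foliation and has nonnegative discrepancy. Then $\F$ is canonical.
\end{lemma}
{\bf Proof.} We have $K_{\F_U}=\rho^*K_{\F}$. Let $E$ be an exceptional divisor over $X$, and let $E'$ be a divisor over $U$ lying above it, with ramification index $e$. Then $E'$ is exceptional, hence invariant, and so $E$ is invariant. A generator of the foliation at the generic point of $E$ is tangent to $E$ and nonzero on it. It therefore lifts to a generator at the generic point of $E'$. This gives $e\,a(E)=a(E')\geq0$. {\bf Q.E.D.}

\end{document}
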